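\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[Generic gradient estimates without gap bounds]{Generic gradient estimates for double phase problems without gap bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

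\begin{document}

\begin{abstract}
We consider the Dirichlet problems
\[ -\mathrm{div}\,\big(|Du|^{p-2}Du+(b(x)+t)_+|Du|^{q-2}Du\big)=\mu,\qquad t\in\R, \]
where $b\in C^{0,\alpha}$ and the exponents $1<p<q<\infty$ are arbitrary. For almost every $t$ we prove global fractional differentiability and Calder\'on--Zygmund estimates for the gradient, with integrability of the energy density up to the exponent $n/(n-\alpha)$. We also bound the Hausdorff dimension of the exceptional values of $t$, and examples show that this bound is optimal. If $b$ is merely continuous, the Lavrentiev phenomenon occurs for at most countably many $t$. The results hold for systems and for general ordered families of integrands with generalized Orlicz growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gradient of solutions to problems modeled on
\begin{equation}\label{model}
-\mathrm{div}\,(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu\quad\text{in }\Omega,
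\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $1<p<q$, $0\le a\in C^{0,\alpha}$ and $\mu$ is a measure. The associated energy goes back to Zhikov \cite{Zhi86,Zhi95}. Its regularity theory rests on \emph{gap bounds}, which tie $q-p$ to $\alpha$. Baroni, Colombo and Mingione \cite{CM15a,CM15b,BCM18} proved that local minimizers have H\"older continuous gradients if
\begin{equation}\label{gap}
\frac qp\le1+\frac\alpha n,\qquad\text{or if}\qquad u\in L^\infty\ \text{ and }\ q\le p+\alpha,
\end{equation}
and Calder\'on--Zygmund estimates under the first bound are in \cite{CM16,DM19}. For measure data, Song and Youn \cite{SY} (for $p\ge2$) and Song, Youn and Zatorska-Goldstein \cite{SYZ} (for $2-1/n<p<2$) proved that
\begin{equation}\label{syz}
\bM_1(\mu)\in L^\gamma_{\loc}\ \Longrightarrow\ |Du|^{p-1}+a|Du|^{q-1}\in L^\gamma_{\loc},\qquad\text{provided}\quad\frac{q-1}{p-1}<1+\frac{\alpha}{n-1}.
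\end{equation}
Here $\bM_1(\mu)(x)=\sup_{r>0}r^{1-n}|\mu|(B_r(x))$. Potential theory for \eqref{model} is studied in \cite{Ba}.

Gap bounds cannot simply be removed. When $q-p$ is too large, smooth functions need not be dense in the energy space, the Lavrentiev phenomenon appears, and minimizers can be discontinuous on large sets \cite{Zhi95,ELM,FMM,BDS20}. They may even fail to be in $W^{1,p+\varepsilon}$ for every $\varepsilon>0$ \cite{BDS23}. Recent work has therefore refined the bounds \cite{BGS,HO}, or replaced H\"older continuity by other conditions on the individual coefficient, such as a rate of vanishing \cite{BCDM} or a Muckenhoupt condition \cite{ADKO}.

We ask instead how often these pathologies occur. The $q$-phase is described as a superlevel set of a function $b$, and the level is allowed to vary:
\begin{equation}\label{def.H}
H_t(x,r)\coloneqq\frac{r^p}{p}+(b(x)+t)_+\frac{r^q}{q},\qquad t\in\R.
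\end{equation}
Both phases are present whenever $b+t$ changes sign. For instance, $b=x_1x_2$ gives a checkerboard of Zhikov's type at $t=0$. We show that, for every H\"older continuous $b$ and \emph{all} $1<p<q$, almost every level enjoys fractional differentiability and higher integrability of the gradient. We also determine how large the set of bad levels can be.

\subsection{Assumptions and main results}
Let $N\ge1$, $1<p\le q<\infty$ and $L\ge1$. We consider integrands $\Phi_t:\Omega\times[0,\infty)\to[0,\infty)$, $t\in\R$, which are measurable in $x$ and of class $C^1([0,\infty))\cap C^2((0,\infty))$ in the second variable, with $\Phi_t(x,0)=\Phi_t'(x,0)=0$. We assume that
\begin{equation}\label{growth}
0<(p-1)\Phi_t'(x,r)\le r\Phi_t''(x,r)\le(q-1)\Phi_t'(x,r)\quad(r>0),\qquad L^{-1}\le\Phi_t(x,1)\le L,
\end{equation}
and that the family is \emph{ordered}:
\begin{equation}\label{order}
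\Phi_t(x,r)\le\Phi_s(y,r)+L(s-t)\qquad\text{whenever}\quad s-t\ge\omega(|x-y|).
\end{equation}
Here $x,y\in\Omega$, $r\ge0$, and $\omega$ is a continuous nondecreasing function with $\omega(0)=0$. No continuity in $x$ is required of a single $\Phi_t$.

If $b$ has modulus of continuity $\omega$, the assumptions hold for \eqref{def.H}, for the two-phase composite $r^p+\chi_{\{b+t>0\}}r^q$, and for the variable exponent $r^{b(x)+t}$. In these examples $b+t$ is truncated to a suitable compact interval, which is harmless because our statements are local in $t$. The assumptions also hold, with $\omega(\rho)=\rho$, for $r^p+(\sup_{B_t(x)\cap\Omega}a)\,r^q$, where $a\ge0$ is \emph{any} bounded function and $\sup\emptyset=0$.

The datum $\mu$ is a finite $\R^N$-valued Borel measure on $\Omega$, extended by zero. We measure its size through the truncated Riesz potential $\bI^\ell(x)\coloneqq\int_{B_\ell(x)}|x-y|^{1-n}\,d|\mu|(y)$.

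\begin{definition}
Let $\gamma>1$. We call $\mu$ \emph{$\gamma$-admissible} if, for some $\varrho\in(1,(p\gamma)')$,
\begin{equation}\label{admissible}
[\mu]\coloneqq\max_{s\in\{\varrho,\,p'\}}\ \sup_{0<\ell\le1}\ \ell^{\frac{n}{\gamma p'}-\frac ns}\,\|\bI^\ell\|_{L^s(\R^n)}<\infty.
\end{equation}
\end{definition}

Lemma \ref{lem.data} gives concrete classes of admissible measures. Such a measure acts continuously on $W^{1,p}_0(\Omega;\R^N)$. Given $u_0\in C^{1,\alpha}(\R^n;\R^N)$, let $u_t$ be the unique minimizer of
\begin{equation}\label{def.J}
J_t(w)\coloneqq\int_\Omega\Phi_t(x,|Dw|)\dx-\langle\mu,w-u_0\rangle,\qquad w\in u_0+W^{1,p}_0(\Omega;\R^N).
\end{equation}
For $\Phi_t=H_t$ it is the finite energy solution of \eqref{model} with $a=(b+t)_+$. We put
\[
V_t(x,z)\coloneqq\Phi_t(x,|z|)^{1/2}\frac{z}{|z|},\quad V_t(x,0)\coloneqq0,\qquad
\bV_t\coloneqq V_t(\cdot,Du_t)\ \text{ in }\Omega,\quad\bV_t\coloneqq0\ \text{ outside }\Omega,
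\]
and $\data\coloneqq(n,N,p,q,L,\alpha,\sigma,\varrho,\Omega,\|u_0\|_{C^{1,\alpha}})$. We write $\cH^\beta$ and $\cH^\beta_\infty$ for Hausdorff measure and Hausdorff content. Our main result is the following.

\begin{theorem}\label{main.thm}
Assume \eqref{growth} and \eqref{order} with $\omega(\rho)=L\rho^\alpha$, $\alpha\in(0,1]$. Let $\sigma\in(0,\alpha]$, let $\gamma=n/(n-\sigma)$, and let $\mu$ be $\gamma$-admissible. Then there are a function $K:\R\to[0,\infty]$ and a constant $c\equiv c(\data)$ such that
\begin{equation}\label{content}
\cH_\infty^{\sigma/\alpha}(\{t\in I:K(t)>\lambda\})\le c/\lambda
\end{equation}
for every interval $I$ of length one and every $\lambda>0$, and such that for every $t$
\begin{equation}\label{main.est}
\sup_{h\ne0}\int_{\R^n}\frac{|\bV_t(x+h)-\bV_t(x)|^2}{|h|^\sigma}\dx+\|\Phi_t(\cdot,|Du_t|)\|_{L^{\gamma,\infty}(\Omega)}\le c\,(1+K(t))\,(1+[\mu]^{p'}).
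\end{equation}
In particular, the left-hand side is finite outside an $\cH^{\sigma/\alpha}$-null set of levels, and hence for almost every $t$.
\end{theorem}

For the double phase problem this has the following consequences.

\begin{corollary}\label{main.cor}
Let $\Phi_t=H_t$ with $b\in C^{0,\alpha}(\overline\Omega)$ and arbitrary $1<p<q<\infty$.
\begin{enumerate}
\item[(i)] Let $1<\gamma\le n/(n-\alpha)$, $\gamma<n/(n-1)$, and $1/m=1/n+1/(\gamma p')$. Then
\[ \mu\in L^{m,\infty}(\Omega)\ \Longrightarrow\ H_t(\cdot,|Du_t|)\in L^{\gamma,\infty}(\Omega)\quad\text{for almost every }t. \]
More precisely, the exceptional set is $\cH^{n/(\alpha\gamma')}$-null. If $m\le1$, this holds for every finite measure.
\item[(ii)] If $\bM_1(\mu)\in L^{\gamma_1}_{\loc}(\R^n)$ for some $\gamma_1>p'$, then, outside a set of levels of Hausdorff dimension zero, $H_t(\cdot,|Du_t|)\in L^{1+\delta}(\Omega)$ for some $\delta\equiv\delta(t)>0$.
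\item[(iii)] If $\mu\in L^\infty$ and $p>n-\alpha$, then $u_t\in C^{0,\theta}(\overline\Omega)$ for all $\theta<1-(n-\alpha)/p$ and almost every $t$. If also $p\le n$, the levels at which $u_t$ is not H\"older continuous form a set of dimension at most $(n-p)/\alpha$.
\item[(iv)] If $N=1$, $\mu=0$, $p>n-\alpha$ and $q<np/(n-\alpha)$, then $Du_t$ is locally H\"older continuous for almost every $t$.
\end{enumerate}
\end{corollary}

For $m>1$, part (i) gives $|Du_t|^{p-1}\in L^{nm/(n-m),\infty}$, exactly as for the $p$-Laplacian. By (iii), if $n=2$ and $b$ is Lipschitz, then almost every $u_t$ is H\"older continuous for all $1<p<q$, also in the vectorial case. The range in (iv) goes beyond both bounds in \eqref{gap}.

For the density of smooth functions the exceptional set is countable and independent of the data. Let $X_t$ be the space of all $v\in W^{1,p}_0(\Omega;\R^N)$ with $\Phi_t(\cdot,|Dv|)\in L^1(\Omega)$, with the Luxemburg norm of $|Dv|$.

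\begin{theorem}\label{thm.density}
Assume \eqref{growth} and \eqref{order} with an arbitrary modulus $\omega$. For all but countably many $t$, the space $C_0^\infty(\Omega;\R^N)$ is dense in $X_t$. For these $t$ there is no Lavrentiev gap:
\[ \inf_{w\in u_0+C_0^\infty}\int_\Omega F(x,Dw)\dx=\inf_{w\in u_0+X_t}\int_\Omega F(x,Dw)\dx \]
for every Lipschitz map $u_0$ and every Carath\'eodory integrand with $|F(x,z)|\le c(1+\Phi_t(x,|z|))$.
\end{theorem}

Discontinuities, in contrast, can persist on large sets of levels.

\begin{theorem}\label{thm.sharp}
Let $\alpha,\beta\in(0,1]$, $1<p<n-\alpha\beta$ and $p+\alpha<q<n+\alpha-\alpha\beta$. Let $N=1$, $\mu=0$, $\Phi_t=H_t$ and $\Omega=(-3,3)^n$. There are $b\in C^{0,\alpha}(\overline\Omega)$, $u_0\in C_0^\infty(\R^n)$ and a compact set $\mathcal T\subset\R$ with $\cH^\beta(\mathcal T)>0$ such that $u_t$ has an interior discontinuity for every $t\in\mathcal T$.
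\end{theorem}

\begin{remark}
Theorem \ref{thm.sharp} shows that the exponents above are optimal in the class of all $p<q$.
\begin{itemize}
\item Given $\sigma\in(0,\alpha]$ and $\beta<\sigma/\alpha$, take $p\in(n-\sigma,n-\alpha\beta)$. Then $p\gamma>n$, so $H_t(\cdot,|Du_t|)\notin L^{\gamma,\infty}$ for $t\in\mathcal T$. Hence the dimension $\sigma/\alpha$ in Theorem \ref{main.thm} cannot be lowered.
\item If $n-\alpha>1$, take $\beta=1$ and $p$ close to $n-\alpha$. Then no exponent larger than $n/(n-\alpha)$ holds for almost every $t$.
\item For $1<p<n$, the supremum of the possible dimensions of the set of levels with discontinuous minimizer is $\min\{1,(n-p)/\alpha\}$. In particular, $p=n-\alpha$ is the threshold for generic continuity.
\end{itemize}
\end{remark}

\begin{remark}
Theorem \ref{main.thm} does not contain \eqref{syz}, which holds for each coefficient in its range and for all $\gamma>1$. Our exceptional set may depend on $\mu$ and $u_0$, and the proof uses the variational structure. It also requires $\mu\in W^{-1,p'}$, so arbitrary measures are covered only when $p>n$.
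\end{remark}

\subsection{Technical novelties}
If a minimizer is translated by $h$ and used as a competitor, the coefficient produces the error $|h|^\alpha\int|Du|^q\dx$. In the approach of \cite{ELM}, the gap bound is what allows one to absorb this error. We translate instead the minimizer of the \emph{neighboring level} $s=t+L|h|^\alpha$. By \eqref{order}, the translation does not increase its energy at level $t$, up to harmless terms. The only remaining cost is the increment $E(s)-E(t)$ of the minimal energy. Since $E$ is monotone up to a linear function, this increment is $O(|h|^\sigma)$ outside an $\cH^{\sigma/\alpha}$-null set. The integral of $|Du|^q$ never appears, and neither approximation nor a separation of phases is needed. To reach the natural exponent for $\mu$, we feed the differentiability being proved back into the estimate of the data term.

Several ideas are borrowed. The use of almost everywhere differentiability of a monotone energy is Struwe's monotonicity trick \cite{Str}. Local translations along exterior cones are due to Savar\'e \cite{Sav}. The link between the Lavrentiev phenomenon and discontinuity of minimal energies under monotone changes of the integrand goes back to Zhikov \cite{Zhi91,Zhi95}; Theorem \ref{thm.density} is close to it in spirit. Generic regularity along monotone families is modeled on \cite{FRS}. The example combines the fractal geometry of \cite{FMM,BDS20} with a function whose critical values form a large set, as in Whitney's example \cite{Whi}.

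Section \ref{sec2} collects preliminary facts. Section \ref{sec3} studies the dependence on the level and proves Theorem \ref{thm.density}. Section \ref{sec4} contains the comparison estimates. Theorem \ref{main.thm} and Corollary \ref{main.cor} are proved in Section \ref{sec5}, and Theorem \ref{thm.sharp} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
The letter $c$ stands for positive constants that may change between occurrences. We write $s'=s/(s-1)$, $\tau_hf=f(\cdot+h)-f$ and $\|f\|_s=\|f\|_{L^s(\R^n)}$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero.

Since $\Omega$ is Lipschitz, there are $h_*>0$, finitely many open balls $B^i$ covering $\overline\Omega$, and nonempty open cones $\mathcal C_i$ with vertex at the origin such that
\begin{equation}\label{cone}
x\in3B^i\setminus\Omega,\quad h\in\mathcal C_i,\quad|h|\le h_*\quad\Longrightarrow\quad x+h\notin\Omega.
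\end{equation}
Every $h\in\R^n\setminus\{0\}$ can be written as $h=h_1-h_2$ with $h_1,h_2\in\mathcal C_i$ and $|h_1|+|h_2|\le c|h|$.

\subsection{Function spaces and admissible measures}
We shall use a truncated form of the embedding of Nikol'skii spaces into Marcinkiewicz spaces.

\begin{lemma}\label{lem.emb}
Let $\sigma\in(0,1]$, $\gamma=n/(n-\sigma)$, $\kappa>\gamma$ and $h_0\ge0$. Suppose that $f\in L^2(\R^n)$ satisfies $\|\tau_hf\|_2^2\le Y^2(|h|+h_0)^\sigma$ for all $h$. Then for every $\ell>0$ with $\ell\ge h_0$ there is $\lambda\ge0$ such that
\begin{equation}\label{split}
\|f\chi_{\{|f|>\lambda\}}\|_2^2\le cY^2\ell^\sigma,\qquad\|f\chi_{\{|f|\le\lambda\}}\|_{2\kappa}^2\le cY^2\ell^{\frac n\kappa-\frac n\gamma},
\end{equation}
where $c\equiv c(n,\sigma,\kappa)$. If $h_0=0$, then $\||f|^2\|_{L^{\gamma,\infty}}\le cY^2$.
\end{lemma}

\begin{proof}
We may assume $Y>0$. Let $f_\ell(x)$ be the mean of $f$ over $B_\ell(x)$. For $\ell\ge h_0$ we have $\|f-f_\ell\|_2^2\le cY^2\ell^\sigma$ and
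\[ |f_\ell(x)-f_{2\ell}(x)|^2\le c\ell^{-2n}\int_{B_{3\ell}(0)}\|\tau_hf\|_2^2\,dh\le cY^2\ell^{\sigma-n}. \]
Summing over the radii $2^j\ell$, $j\ge0$, gives $\|f_\ell\|_\infty\le c_0Y\ell^{(\sigma-n)/2}$. Put $\lambda=2c_0Y\ell^{(\sigma-n)/2}$. On $\{|f|>\lambda\}$ we have $|f|\le2|f-f_\ell|$, which proves the first bound in \eqref{split}. We apply that bound with all radii larger than $\ell$ and use $\sigma/(n-\sigma)=\gamma-1$ to get
\begin{equation}\label{tail}
\int_{\{|f|>s\}}|f|^2\dx\le cY^{2\gamma}s^{2-2\gamma}\qquad\text{for }0<s\le\lambda.
\end{equation}
Multiplying by $s^{2\kappa-3}$ and integrating over $(0,\lambda)$, we find
\[ \int_{\{|f|\le\lambda\}}|f|^{2\kappa}\dx\le cY^{2\gamma}\lambda^{2\kappa-2\gamma}=cY^{2\kappa}\ell^{\,n-n\kappa/\gamma}. \]
This is the second bound. If $h_0=0$, then \eqref{tail} holds for all $s>0$, and the last assertion follows.
\end{proof}

If $\mu$ is admissible, then $|\mu|(\Omega)\le c\|\bI^1\|_{p'}\le c[\mu]$. Thus the full Riesz potential of $|\mu|$ has norm at most $c[\mu]$ in $L^{p'}(\Omega)$. Since $|v(x)|\le c\int|Dv(z)||x-z|^{1-n}\,dz$, we obtain
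\begin{equation}\label{dual}
\Big|\int v\cdot d\mu\Big|\le c[\mu]\|Dv\|_p\qquad\text{for }v\in C_0^\infty(\Omega;\R^N).
\end{equation}
The pairing $\langle\mu,\cdot\rangle$ in \eqref{def.J} is the continuous extension of this functional.

\begin{lemma}\label{lem.data}
Let $1<\gamma<n/(n-1)$ and $1/m=1/n+1/(\gamma p')$.
\begin{enumerate}
\item[(a)] If $m>1$, every $\mu\in L^{m,\infty}(\Omega)$ is $\gamma$-admissible, and $[\mu]\le c\|\mu\|_{L^{m,\infty}}$.
\item[(b)] If $m\le1$, every finite measure is $\gamma$-admissible, and $[\mu]\le c|\mu|(\Omega)$.
\item[(c)] If $\bM_1(\mu)\in L^{\gamma_1}_{\loc}(\R^n)$ with $\gamma_1>p'$, then $\mu$ is $\gamma$-admissible for all $\gamma$ close enough to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $k_\ell=|x|^{1-n}\chi_{B_\ell(0)}$ satisfies $\|k_\ell\|_r=c\ell^{1-n+n/r}$ for $1\le r<n'$. Part (b) follows at once, because $m\le1$ means $\gamma p'\le n'$.

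For (a), note that $1/(p\gamma)+1/m=1/\gamma+1/n>1$. Hence we can choose $\varrho\in(m,(p\gamma)')$, and both exponents $s\in\{\varrho,p'\}$ lie in $(m,\gamma p')$. Pick $m_0\in(1,m)$ with $1/m_0-1/s<1/n$. Normalize $\|\mu\|_{L^{m,\infty}}=1$ and split $|\mu|=\mu_1+\mu_2$ according to whether $|\mu|\le\ell^{-n/m}$ or not. Then $\|\mu_1\|_s\le c\ell^{n/s-n/m}$ and $\|\mu_2\|_{m_0}\le c\ell^{n/m_0-n/m}$. Young's convolution inequality gives
\[ \|k_\ell*|\mu|\|_s\le c\ell^{1-n/m+n/s}=c\ell^{n/s-n/(\gamma p')}. \]

For (c), the functions $f_r(x)=r^{1-n}|\mu|(B_r(x))$, $r\le1$, are supported in a fixed bounded set. They satisfy $\|f_r\|_1\le cr$ and $\|f_r\|_{\gamma_1}\le c$, with $c$ depending on $\mu$. By interpolation there is $\theta>0$ with $\|f_r\|_s\le cr^\theta$ for all $s\in[1,p']$. Since $\bI^\ell\le c\sum_{j\ge0}f_{2^{-j}\ell}$, also $\|\bI^\ell\|_s\le c\ell^\theta$. For $\gamma$ near $1$ we can choose $\varrho<(p\gamma)'$ with $n/\varrho-n/(\gamma p')\le\theta$, and \eqref{admissible} follows.
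\end{proof}

\subsection{An auxiliary vector field}
Fix $t$ and $x$, and abbreviate $\Phi=\Phi_t(x,\cdot)$ and $V=V_t(x,\cdot)$. From \eqref{growth} we get $p\Phi(r)\le r\Phi'(r)\le q\Phi(r)$, and hence
\begin{equation}\label{doubling}
\Phi(2r)\le2^q\Phi(r),\qquad L^{-1}(r^p-1)\le\Phi(r)\le L(1+r^q).
\end{equation}
The next lemma is standard, see \cite{DE}. We include the proof.

\begin{lemma}\label{lem.V}
For $z_1,z_2\in\R^{N\times n}$,
\begin{equation}\label{convex}
|V(z_1)-V(z_2)|^2\le c\big[\Phi(|z_1|)+\Phi(|z_2|)-2\Phi(|z_1+z_2|/2)\big].
\end{equation}
If $|z_1-z_2|\le e(1+|z_2|)$ with $e\le1$, then
\begin{equation}\label{perturb}
|V(z_1)-V(z_2)|^2+|\Phi(|z_1|)-\Phi(|z_2|)|\le ce\,(1+\Phi(|z_2|)).
\end{equation}
The constants depend only on $n,N,p,q,L$.
\end{lemma}

\begin{proof}
Let $M=|z_1|+|z_2|>0$, $Q=\Phi(M)M^{-2}|z_1-z_2|^2$ and $z_\theta=(1-\theta)z_1+\theta z_2$. We have $|DV(z)|^2\le c\Phi(|z|)|z|^{-2}$. If $|z_1-z_2|\le M/4$, then $M/4\le|z_\theta|\le M$ on the whole segment, so $|V(z_1)-V(z_2)|^2\le cQ$. If $|z_1-z_2|>M/4$, the same bound follows from $|V|^2=\Phi$.

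For \eqref{convex} we may assume $|z_1|\ge|z_2|$, so that $|z_\theta|\ge M/4$ for $\theta\in[1/8,1/4]$. The Hessian of $\Phi(|z|)$ is at least $c^{-1}\Phi(|z|)|z|^{-2}$. So the convex function $\theta\mapsto\Phi(|z_\theta|)$ has second derivative at least $Q/c$ on this interval, and the bracket in \eqref{convex} is at least $Q/c$.

Finally, the left-hand side of \eqref{perturb} is at most $c\Phi(M)M^{-1}|z_1-z_2|$. Since $\Phi(r)/r$ is increasing and $M\le3(1+|z_2|)$, \eqref{perturb} follows from \eqref{doubling}.
\end{proof}

\section{Dependence on the level}\label{sec3}

\subsection{The minimal energy}
Here and in Sections \ref{sec4} and \ref{sec5} we work under the assumptions of Theorem \ref{main.thm}, with constants depending on $\data$. Set
\[ \cM\coloneqq1+[\mu]^{p'},\qquad E(t)\coloneqq J_t(u_t),\qquad G(t)\coloneqq E(t)+L|\Omega|t. \]
By \eqref{dual} and \eqref{doubling}, the functional $J_t$ is coercive. It is also strictly convex and lower semicontinuous, so $u_t$ is well defined. Comparison with $u_0$ and Young's inequality give
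\begin{equation}\label{energy}
\|\bV_t\|_2^2+|E(t)|\le c\cM\qquad\text{for all }t.
\end{equation}
If $w\in u_0+X_t$, then $J_t((w+u_t)/2)\ge E(t)$, and \eqref{convex} yields
\begin{equation}\label{deficit}
\int_\Omega|V_t(x,Dw)-\bV_t|^2\dx\le c\,(J_t(w)-E(t)).
\end{equation}
By \eqref{order} with $x=y$, we have $E(t)\le J_t(u_s)\le E(s)+L|\Omega|(s-t)$ for $s\ge t$. Thus $G$ is nondecreasing. We define
\begin{equation}\label{def.K}
K(t)\coloneqq\sup_{0<\varepsilon\le1}\frac{G(t+\varepsilon)-G(t)}{\cM\,\varepsilon^{\sigma/\alpha}}.
\end{equation}

\begin{lemma}\label{lem.K}
The function $K$ satisfies \eqref{content}.
\end{lemma}

\begin{proof}
Let $\beta=\sigma/\alpha$. Each $t\in I$ with $K(t)>\lambda$ is the left endpoint of a closed interval of length $\varepsilon\le1$ on which $G$ increases by more than $\lambda\cM\varepsilon^\beta$. By Vitali's lemma, there are disjoint such intervals, of lengths $\varepsilon_i$, whose fivefold dilations cover all these $t$. By monotonicity and \eqref{energy},
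\[ \sum_i(5\varepsilon_i)^\beta\le\frac{5\,[G(\sup I+1)-G(\inf I)]}{\lambda\cM}\le\frac c\lambda.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm.density}}
In this subsection $\omega$ is arbitrary. By \eqref{doubling}, $v_k\to v$ in $X_t$ if and only if $\int\Phi_t(x,|Dv_k-Dv|)\dx\to0$. By Vitali's convergence theorem, this holds as soon as $Dv_k\to Dv$ in measure and the functions $\Phi_t(\cdot,|Dv_k|)$ are equi-integrable. Note also that $X_s\subset X_t$ for $s>t$.

\emph{Step 1: If $s>t$, then $X_s$ lies in the closure of $C_0^\infty$ in $X_t$.}
Let $v\in X_s$. Truncating each component, we may assume that $v$ is bounded. Using a partition of unity, we may then assume that $v$ is supported in one of the balls $B^i$. Fix $e\in\mathcal C_i$, and let $\psi_\delta$ be a standard mollifier supported in $B_{\vartheta\delta}(0)$. If $\vartheta>0$ is fixed small enough, \eqref{cone} shows that $v_\delta\coloneqq\psi_\delta*v(\cdot+\delta e)$ belongs to $C_0^\infty(\Omega;\R^N)$ for small $\delta$.

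Put $f=\Phi_s(\cdot,|Dv|)\chi_\Omega\in L^1(\R^n)$. For small $\delta$, Jensen's inequality and \eqref{order} give
\[ \Phi_t(x,|Dv_\delta(x)|)\le(\psi_\delta*f)(x+\delta e)+L(s-t)\qquad\text{for }x\in\Omega. \]
The right-hand side converges in $L^1(\Omega)$. Hence $v_\delta\to v$ in $X_t$.

\emph{Step 2: Choice of the levels.}
Let $\{z_j\}$ be a dense sequence in $W_0^{1,1}(\Omega;\R^N)$. For $j,k\in\mathbb N$ define
\[ e_{j,k}(t)\coloneqq L|\Omega|t+\inf_{v\in X_t}\Big\{\int_\Omega\Phi_t(x,|Dv|)\dx+k\|Dv-Dz_j\|_1\Big\}. \]
These functions are finite and nondecreasing. So, outside a countable set, all of them are continuous at $t$.

\emph{Step 3: Conclusion.}
Fix such a level $t$ and let $v\in X_t$. For each $k$, choose $j=j(k)$ with $\|Dv-Dz_j\|_1\le k^{-2}$. By continuity of $e_{j,k}$, there are $s_k>t$ and $v_k\in X_{s_k}$ with
\[ L|\Omega|(s_k-t)+\int_\Omega\Phi_{s_k}(x,|Dv_k|)\dx+k\|Dv_k-Dz_j\|_1\le\int_\Omega\Phi_t(x,|Dv|)\dx+\frac2k. \]
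Consequently $Dv_k\to Dv$ in $L^1$, and almost everywhere along a subsequence. By \eqref{order}, we also have
\[ \int_\Omega\Phi_t(x,|Dv_k|)\dx\le\int_\Omega\Phi_t(x,|Dv|)\dx+\frac2k. \]
Fatou's and Scheff\'e's lemmas imply that $\Phi_t(\cdot,|Dv_k|)\to\Phi_t(\cdot,|Dv|)$ in $L^1$ along the subsequence. So $v_k\to v$ in $X_t$, and Step 1 proves the density. The equality of the infima follows because $v\mapsto\int F(x,Du_0+Dv)\dx$ is continuous on $X_t$, again by Vitali's theorem. \qed

\section{Comparison estimates}\label{sec4}

We consider maps
\begin{equation}\label{def.T}
T(x)=x+\zeta(x)h,\qquad\text{with}\quad T(\R^n\setminus\Omega)\subset\R^n\setminus\Omega,
\end{equation}
where $\zeta\in C^\infty_0(\R^n)$, $0\le\zeta\le1$, $|D\zeta|\le c(\Omega)$ and $0<|h|\le h_*$. The choice $\zeta\equiv0$ is allowed. We take $h_*\equiv h_*(\data)$ so small that $h_*\le1/8$, $Lh_*^\alpha\le1$ and $|DT-\mathrm{Id}|\le1/2$, and we decrease it further when needed. Then $T$ is a diffeomorphism of $\R^n$, and $v\mapsto v\circ T$ is bounded on $W^{1,p}_0(\Omega;\R^N)$.

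The following lemma replaces the usual difference quotient estimate.

\begin{lemma}\label{lem.comp}
Let $T$ be as in \eqref{def.T}, let $s=t+L|h|^\alpha$, and put $v_s=u_s-u_0$. Then
\begin{equation}\label{comp}
\|\bV_s\circ T-\bV_t\|_2^2\le c\big[G(s)-G(t)+\cM|h|^\alpha+|\langle\mu,v_s-v_s\circ T\rangle|\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $w=u_0+v_s\circ T$, $W=V_t(\cdot,Dw)$ and $Z=\bV_s\circ T$. Both $Z$ and $\bV_t$ vanish outside $\Omega$. We split $\Omega$ into $\Omega_1=\{x\in\Omega:T(x)\in\Omega\}$ and $\Omega_2=\Omega\setminus\Omega_1$.

For $x\in\Omega_1$, let $z=Du_s(T(x))$. Then
\[ Dw(x)=Du_0(x)+\big(z-Du_0(T(x))\big)DT(x),\qquad\text{so}\qquad|Dw(x)-z|\le c|h|^\alpha(1+|z|). \]
Set $A=\Phi_t(x,|z|)$ and $B=\Phi_s(T(x),|z|)=|Z(x)|^2$. Since $s-t\ge\omega(|x-T(x)|)$, condition \eqref{order} gives $A\le B+c|h|^\alpha$. The matrices $V_t(x,z)$ and $Z(x)$ are nonnegative multiples of $z$. Therefore
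\[ |V_t(x,z)-Z(x)|^2=(\sqrt A-\sqrt B)^2\le|A-B|\le B-A+c|h|^\alpha. \]
Moreover, by \eqref{perturb},
\[ |W(x)-V_t(x,z)|^2+\big||W(x)|^2-A\big|\le c|h|^\alpha(1+B). \]
Combining the last two displays, we get
\[ \tfrac12|W-Z|^2\le|Z|^2-|W|^2+c|h|^\alpha(1+|Z|^2)\qquad\text{a.e. in }\Omega_1. \]
Almost everywhere in $\Omega_2$ we have $Z=0$ and $Dw=Du_0$, so $|W|\le c$ there. Also $|\Omega_2|\le c|h|$, because $\Omega_2$ lies within distance $|h|$ of $\partial\Omega$. In particular, $w\in u_0+X_t$.

A change of variables gives $\|Z\|_2^2\le(1+c|h|)\|\bV_s\|_2^2$. Integrating and using \eqref{energy}, we obtain
\[ \frac12\int_\Omega|W-Z|^2\dx\le\int_\Omega\Phi_s(x,|Du_s|)\dx-\int_\Omega\Phi_t(x,|Dw|)\dx+c\cM|h|^\alpha. \]
On the other hand, \eqref{deficit} reads
\[ \frac1c\int_\Omega|W-\bV_t|^2\dx\le\int_\Omega\Phi_t(x,|Dw|)\dx-\langle\mu,v_s\circ T\rangle-E(t). \]
When we add these inequalities, the energy of $w$ cancels. The right-hand side becomes
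\[ E(s)-E(t)+\langle\mu,v_s-v_s\circ T\rangle+c\cM|h|^\alpha. \]
Since $E(s)-E(t)\le G(s)-G(t)$, this proves \eqref{comp}.
\end{proof}

We next estimate the term containing the measure.

\begin{lemma}\label{lem.mu}
Let $T$ be as in \eqref{def.T} and let $|h|\le\ell\le1/4$. There is a function $\Gamma\ge0$ such that
\begin{equation}\label{mu.term}
|\langle\mu,v-v\circ T\rangle|\le\int_\Omega|Dv|\,\Gamma\dx\qquad\text{for all }v\in W^{1,p}_0(\Omega;\R^N),
\end{equation}
and
\begin{equation}\label{Gamma}
\|\Gamma\|_{p'}\le c[\mu]\ell^{\sigma/p'},\qquad\|\Gamma\|_\varrho\le c[\mu]\ell^{\frac n\varrho-\frac n{\gamma p'}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in C_0^\infty(\Omega;\R^N)$. Comparing $v(x)$ and $v(T(x))$ with the mean of $v$ over $B_\ell(x)$, we get
\[ |v(x)-v(T(x))|\le c\int_{B_{2\ell}(x)}\frac{|Dv(z)|}{|z-x|^{n-1}}\,dz+c\int_{B_{2\ell}(T(x))}\frac{|Dv(z)|}{|z-T(x)|^{n-1}}\,dz. \]
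We integrate with respect to $|\mu|$ and use $|T^{-1}(z)-x|\le2|z-T(x)|$. This gives \eqref{mu.term} with $\Gamma=c(\bI^{4\ell}+\bI^{4\ell}\circ T^{-1})$. The bounds \eqref{Gamma} follow from \eqref{admissible}, since $n(1-1/\gamma)=\sigma$. Finally, \eqref{mu.term} extends to $W^{1,p}_0$ by density.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\subsection{Proof of Theorem \ref{main.thm}}
We take $K$ from \eqref{def.K}, so that \eqref{content} holds by Lemma \ref{lem.K}. Fix $t$ with $K(t)<\infty$ and put $D\coloneqq(1+K(t))\cM$. Note that $[\mu]\le D^{1/p'}$. For $h_0\in(0,1/8]$ define
\[ Y^2\coloneqq\sup_{h\in\R^n}\frac{\|\tau_h\bV_t\|_2^2}{(|h|+h_0)^\sigma}. \]
This number is finite by \eqref{energy}. We shall bound it independently of $h_0$.

\emph{Step 1: Comparison of two levels.}
Let $0<|h|\le h_*$, $s=t+L|h|^\alpha$ and $\ell=|h|+h_0$. By \eqref{def.K} and $\sigma\le\alpha$,
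\begin{equation}\label{increment}
G(s)-G(t)+\cM|h|^\alpha\le cD\ell^\sigma.
\end{equation}
Lemma \ref{lem.comp} with $\zeta\equiv0$ therefore gives
\begin{equation}\label{levels}
\|\bV_s-\bV_t\|_2^2\le cD\ell^\sigma.
\end{equation}

\emph{Step 2: The data term.}
Let $T$ be as in \eqref{def.T} and let $\Gamma$ be given by Lemma \ref{lem.mu}. By \eqref{doubling},
\[ |Dv_s|\le c\big(1+|\bV_s-\bV_t|^{2/p}+|\bV_t|^{2/p}\big)\qquad\text{in }\Omega. \]
Define $\kappa$ by $p\kappa=\varrho'$. Then $\kappa>\gamma$, and
\begin{equation}\label{exponents}
\frac n\varrho-\frac n{\gamma p'}=\sigma+\frac1p\Big(\frac n\gamma-\frac n\kappa\Big)>\sigma.
\end{equation}
By \eqref{Gamma}, \eqref{levels} and H\"older's inequality,
\[ \int_\Omega\big(1+|\bV_s-\bV_t|^{2/p}\big)\Gamma\dx\le c[\mu]\ell^\sigma+c(D\ell^\sigma)^{1/p}[\mu]\ell^{\sigma/p'}\le cD\ell^\sigma. \]
For the remaining term we apply Lemma \ref{lem.emb} to $\bV_t$, which is possible because $\ell\ge h_0$. With the resulting $\lambda$, the bounds \eqref{split}, \eqref{Gamma} and \eqref{exponents} yield
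\begin{align*}
\int_\Omega|\bV_t|^{2/p}\,\Gamma\dx
&\le\|\bV_t\chi_{\{|\bV_t|>\lambda\}}\|_2^{2/p}\|\Gamma\|_{p'}+\|\bV_t\chi_{\{|\bV_t|\le\lambda\}}\|_{2\kappa}^{2/p}\|\Gamma\|_\varrho\\
&\le c[\mu]Y^{2/p}\ell^\sigma.
\end{align*}
Altogether,
\begin{equation}\label{data.term}
|\langle\mu,v_s-v_s\circ T\rangle|\le c\big(D+[\mu]Y^{2/p}\big)\ell^\sigma.
\end{equation}

\emph{Step 3: Local translations.}
Insert \eqref{increment} and \eqref{data.term} into \eqref{comp}. Using \eqref{levels} after a change of variables, we obtain
\begin{equation}\label{translate}
\|\bV_t\circ T-\bV_t\|_2^2\le c\big(D+[\mu]Y^{2/p}\big)(|h|+h_0)^\sigma.
\end{equation}
Choose $\zeta\in C_0^\infty(3B^i)$ with $\zeta=1$ on $2B^i$, and let $h\in\mathcal C_i$. By \eqref{cone}, the map $T$ satisfies \eqref{def.T}. So the right-hand side of \eqref{translate} bounds $\|\tau_h\bV_t\|^2_{L^2(2B^i)}$.

An arbitrary small $h\neq0$ can be written as $h_1-h_2$ with $h_1,h_2\in\mathcal C_i$ and $|h_1|+|h_2|\le c|h|$. Then
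\[ \tau_h\bV_t(x)=(\tau_{h_1}\bV_t-\tau_{h_2}\bV_t)(x-h_2), \]
so the same bound holds for $\|\tau_h\bV_t\|^2_{L^2(B^i)}$. For small $h$, the balls $B^i$ cover the support of $\tau_h\bV_t$. For all other $h$ we have $\|\tau_h\bV_t\|_2^2\le c\cM|h|^\sigma$ by \eqref{energy}. Hence
\[ Y^2\le c\big(D+[\mu]Y^{2/p}\big). \]

\emph{Step 4: Conclusion.}
Since $Y<\infty$ and $p>1$, Young's inequality gives $Y^2\le c(D+[\mu]^{p'})\le cD$. Letting $h_0\to0$, we obtain the bound for the first term in \eqref{main.est}. The bound for the second term follows from Lemma \ref{lem.emb} with $h_0=0$, because $|\bV_t|^2=\Phi_t(\cdot,|Du_t|)$ in $\Omega$. Finally, by \eqref{content} the set $\{K=\infty\}$ has zero $\cH_\infty^{\sigma/\alpha}$-content, so it is $\cH^{\sigma/\alpha}$-null. \qed

\subsection{Proof of Corollary \ref{main.cor}}
It suffices to consider $t$ in a bounded interval. Part (i) is Theorem \ref{main.thm} with $\sigma=n/\gamma'$, together with Lemma \ref{lem.data}(a),(b).

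For (ii), Lemma \ref{lem.data}(c) lets us apply the theorem along a sequence $\sigma_k\to0$. The intersection of the corresponding exceptional sets has dimension zero.

For (iii), a bounded $\mu$ is $\gamma$-admissible for every $\gamma<n/(n-1)$. Thus, for $0<\sigma<\alpha$, we have $Du_t\in L^{np/(n-\sigma),\infty}(\Omega)$ outside an $\cH^{\sigma/\alpha}$-null set. If $\sigma>n-p$, Morrey's embedding gives $u_t\in C^{0,\theta}(\overline\Omega)$ for $\theta<1-(n-\sigma)/p$. The two assertions follow by letting $\sigma\to\alpha$ and $\sigma\to n-p$ along sequences.

For (iv), we use \cite[Theorem 1.3]{BCM18}. It states that a scalar local minimizer of the double phase functional with $a\in C^{0,\alpha}$ has a locally H\"older continuous gradient if it belongs to $C^{0,\theta}$, $\theta\in(0,1)$, and $q<p+\alpha/(1-\theta)$. By (iii), this applies for almost every $t$ when $q<p+\alpha p/(n-\alpha)=np/(n-\alpha)$. \qed

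\section{Optimality}\label{sec6}

We prove Theorem \ref{thm.sharp}, writing $x=(x',x_n)$. The $q$-phase will consist of an upper and a lower part that approach each other along a Cantor set. At each level in $\mathcal T$ there is a point of this set near which the two parts are so weakly connected that the minimizer takes different values on them.

\emph{Step 1: The Cantor set.}
Choose $\varsigma>\alpha$ so close to $\alpha$ that $d\coloneqq\varsigma\beta$ satisfies
\[ d<2,\qquad p<n-d,\qquad q<n+\alpha-d. \]
Then fix $\theta$ with $\max\{0,q-n+d\}<\theta<\alpha$. Let $k=1$ if $d<1$ and $k=2$ otherwise. Since $d<n-1$, we have $d<k\le n-1$. With $\lambda=2^{-k/d}<1/2$, put
\[ \Sigma\coloneqq\Big\{(1-\lambda)\sum_{j\ge0}\lambda^j\epsilon_j:\ \epsilon_j\in\{0,1\}^k\Big\}\subset[0,1]^k\times\{0\}\subset\R^{n-1},\qquad\delta(x')\coloneqq\dist(x',\Sigma). \]
The part of $\Sigma$ in a ball of radius $r$ is covered by $c(r/s)^d$ balls of radius $s\le r$. Hence
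\begin{equation}\label{dist.int}
\int_{\{|x'-\xi|<r\}}\delta^{-\tau}\,dx'\le c\,r^{n-1-\tau}\qquad\text{for }\xi\in\Sigma,\quad r>0,\quad0\le\tau<n-1-d.
\end{equation}

Identify $\{0,1\}^k$ with $\{0,\dots,2^k-1\}$, and define $\varphi=\sum_j\lambda^{\varsigma j}\epsilon_j$ on $\Sigma$. Two points whose digits first differ at the index $j$ are at distance at least $(1-2\lambda)\lambda^j$. So $|\varphi(\xi)-\varphi(\tilde\xi)|\le c_0|\xi-\tilde\xi|^\varsigma$ on $\Sigma$. The set $\varphi(\Sigma)$ is self-similar, with $2^k$ maps of ratio $\lambda^\varsigma=2^{-k/\beta}\le2^{-k}$, and satisfies the open set condition. Therefore $\cH^\beta(\varphi(\Sigma))>0$, see \cite{Hut}.

We extend $\varphi$ by $\varphi(x')\coloneqq\min_{\xi\in\Sigma}\{\varphi(\xi)+c_1|x'-\xi|^\varsigma\}$, where $c_1=2^\varsigma c_0$. The extension is $\alpha$-H\"older continuous on bounded sets, and the triangle inequality gives
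\begin{equation}\label{flat}
|\varphi(x')-\varphi(\xi)|\le c_1|x'-\xi|^\varsigma\qquad\text{for all }\xi\in\Sigma,\ x'\in\R^{n-1}.
\end{equation}

\emph{Step 2: The coefficient and the boundary datum.}
Let $\rho\in(0,1/8]$ be small and $\Lambda\ge1$ be large; they are fixed in Step 5. Constants below do not depend on them. Define $\varepsilon>0$ by $\varepsilon c_1(\mathrm{diam}\,\Omega)^\varsigma=(\rho/2)^\alpha$, and set
\[ b(x)\coloneqq\Lambda\big[(|x_n|-\delta(x'))_+^\alpha+\varepsilon\varphi(x')\big],\qquad\mathcal T\coloneqq-\Lambda\varepsilon\,\varphi(\Sigma). \]
The closed sets $\partial\Omega\cap\{x_n\ge\delta/2\}$ and $\partial\Omega\cap\{x_n\le-\delta/2\}$ are disjoint. Choose $u_0\in C_0^\infty(\R^n)$ with $0\le u_0\le1$, equal to $1$ on the first set and to $0$ on the second.

Fix $\xi\in\Sigma$ and $t=-\Lambda\varepsilon\varphi(\xi)$, and write $u=u_t$, $H=H_t$ and $a=(b+t)_+$. By truncation, $0\le u\le1$. We show that $u$ is discontinuous at $(\xi,0)$.

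Let $y=x_n-\delta(x')$. The change of variables $x\mapsto(x',y)$ is bi-Lipschitz and preserves measure. For $j\ge0$ put
\begin{gather*}
r_j=4^{-j},\qquad\rho_j=\rho\,r_j^{\varsigma/\alpha}\le r_j/8,\qquad d\nu_j=(y-\rho_j)_+^\alpha\dx,\\
U_j=\{x:|x'-\xi|^2+(y-\rho_j)^2<r_j^2\},
\end{gather*}
and define $U_j'$ like $U_j$, with radius $r_j/2$. Then $U_{j+1}\subset U_j'\subset U_j\subset\Omega$, and these sets shrink to $(\xi,0)$.

By \eqref{flat}, we have $\varepsilon|\varphi-\varphi(\xi)|\le(\rho_j/2)^\alpha$ on $U_j$, and on all of $\Omega$ if $j=0$. On the part of these sets where $x_n>0$, it follows that
\begin{equation}\label{a.bounds}
(1-2^{-\alpha})\Lambda(y-\rho_j)_+^\alpha\le a\le2\Lambda\big[(y-\rho_j)_+^\alpha+\rho_j^\alpha\big].
\end{equation}

\emph{Step 3: Transition functions with small energy.}
Let
\[ v_j\coloneqq\min\Big\{1,\frac{(x_n-\delta/2)_+}{\delta/2+\rho_j}\Big\}. \]
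This Lipschitz function equals $1$ where $y\ge\rho_j$ and vanishes where $x_n\le\delta/2$. The layer in between has thickness $\delta/2+\rho_j$. In this layer $|Dv_j|\le c/(\delta+\rho_j)$, and $a\le2\Lambda\rho_j^\alpha$ wherever \eqref{a.bounds} applies. We use $(\delta+\rho_j)^{1-q}\le\rho_j^{-\theta}\delta^{1-q+\theta}$, and then \eqref{dist.int} with $\tau=p-1$ and $\tau=q-1-\theta$. This gives
\begin{equation}\label{v.energy}
\int_{U_j}H(x,|Dv_j|)\dx\le c\Lambda r_j^{n+\alpha-q}e_j,\qquad e_j\coloneqq\Lambda^{-1}r_j^{q-p-\alpha}+(\rho_j/r_j)^{\alpha-\theta}.
\end{equation}
For $j=0$ the same bound holds with $\Omega$ in place of $U_0$. Since $q>p+\alpha$ and $\varsigma>\alpha>\theta$, there is $\kappa\in(0,1)$, independent of $\rho$ and $\Lambda$, with
\begin{equation}\label{e.decay}
e_j\le e_0\kappa^j,\qquad e_0=\Lambda^{-1}+\rho^{\alpha-\theta}.
\end{equation}

\emph{Step 4: Estimates on sublevel sets.}
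Define
\[ k_j=\frac34+\frac1{8(j+1)},\qquad m_j=r_j^{-n-\alpha}\,\nu_j(U_j\cap\{u<k_j\}). \]
Since $v_0\le u_0$ on $\partial\Omega$, we can test the Euler--Lagrange equation with $(v_0-u)_+$. Young's inequality and \eqref{v.energy} give
\[ \int_{\{u<v_0\}}H(x,|Du|)\dx\le c\Lambda e_0. \]
By \eqref{a.bounds}, and because $Du=0$ almost everywhere on $\{u=1\}$, we get $\int_\Omega|Du|^q\,d\nu_0\le ce_0$. Now $u=1$ on $\{x_n=3,\ |x'-\xi|<1\}$, and the density of $\nu_0$ is nondecreasing in $x_n$. Integration along vertical lines yields $\int_{U_0}(1-u)^q\,d\nu_0\le ce_0$. Thus
\begin{equation}\label{m0}
m_0\le ce_0.
\end{equation}

Next let $\eta$ be a Lipschitz cutoff function supported in $U_j$, with $\eta=1$ on $U_j'$ and $|D\eta|\le c/r_j$. Testing with $\eta^q(k_jv_j-u)_+$ and using Young's inequality, we obtain
\[ \int_{U_j'\cap\{u<k_jv_j\}}H(x,|Du|)\dx\le c\int_{U_j}H(x,|Dv_j|)\dx+c\int_{U_j\cap\{u<k_jv_j\}}H(x,1/r_j)\dx. \]
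The set $\{u<k_jv_j\}$ is contained in $\{x_n>0\}\cap\{u<k_j\}$. Hence, by \eqref{a.bounds} and \eqref{v.energy}, the function $f=(k_j-u)_+$ satisfies
\begin{equation}\label{cacc}
r_j^{q-n-\alpha}\int_{U_j'}|Df|^q\,d\nu_j\le c(m_j+e_j).
\end{equation}

Since $\alpha<q-1$, the weight $|y-\rho_j|^\alpha$ belongs to the Muckenhoupt class $A_q$, with a constant independent of $j$. For such weights, the Sobolev--Poincar\'e inequality on balls holds from $L^q$ to $L^{q\chi}$ for some $\chi>1$ \cite[Theorem 1.5]{FKS}. We apply it in the coordinates $(x',y)$, after even reflection across $\{y=\rho_j\}$. There is $m_*>0$, independent of $j$, such that $f$ vanishes on half of the $\nu_j$-measure of $U_j'$ whenever $m_j\le m_*$. In that case the mean value can be dropped from the inequality, and \eqref{cacc} gives
\[ (k_j-k_{j+1})^{q\chi}\,r_j^{-n-\alpha}\,\nu_j(U_j'\cap\{u<k_{j+1}\})\le c(m_j+e_j)^\chi. \]
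Finally, $d\nu_{j+1}\le d\nu_j+\rho_j^\alpha\dx$ and $(\rho_j/r_j)^\alpha\le e_j$. We conclude that
\begin{equation}\label{recursion}
m_j\le m_*\quad\Longrightarrow\quad m_{j+1}\le c_2(j+1)^{2q\chi}(m_j+e_j)^\chi+c_2e_j.
\end{equation}

\emph{Step 5: Iteration and conclusion.}
Choose $\bar m\in(0,m_*]$ so small that
\[ c_2(j+1)^{2q\chi}(2\bar m\kappa^j)^\chi\le\tfrac12\bar m\kappa^{j+1}\qquad\text{for all }j\ge0, \]
which is possible because $\chi>1$. Then choose $\rho$ and $\Lambda$ so that $e_0\le\bar m$, $c_2e_0\le\bar m\kappa/2$ and, by \eqref{m0}, $m_0\le\bar m$. These choices do not depend on $\xi$. By \eqref{e.decay}, \eqref{recursion} and induction, $m_j\le\bar m\kappa^j$ for all $j$.

Since $\nu_j(U_j)=cr_j^{n+\alpha}$, the set $\{u\ge3/4\}$ has positive measure in every neighborhood of $(\xi,0)$. The coefficient is even in $x_n$, and $1-u_0(x',-x_n)$ has the properties required of $u_0$ on $\partial\Omega$. So the same argument applies to $1-u(x',-x_n)$, and $\{u\le1/4\}$ also has positive measure in every neighborhood of $(\xi,0)$. Hence no representative of $u$ is continuous at that point. \qed

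\end{document}
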